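\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dT}{{}^{(d)}T}

\title{Exact Vacuum Alignment for Finite Family Groups without Supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Models based on finite family groups, such as the $SU(5)\times\dT$ model of Chen and Mahanthappa, need flavon VEVs that point in different special directions. Without supersymmetry or extra dimensions, cross couplings generally spoil these directions. We show that every finite group, with any choice of residual subgroups, has an extension in which the alignment is exact to all orders. The flavons of the usual models cannot be aligned exactly. However, any direction with cyclotomic components, including all those of the $SU(5)\times\dT$ model, can be induced up to power corrections. We then construct a renormalizable, non-supersymmetric $SU(5)$ model with a derived vacuum, a realistic CKM matrix, and two lepton sum rules that hold at tree level for all couplings. One version combines tri-bimaximal neutrino mixing with the measured $\theta_{13}$. Another, based on two icosahedral groups, gives $\sin^2\theta_{23}=0.495$ and $\cos\delta=-0.82$, both within $1\sigma$ of the global fit.
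\end{abstract}

\section{INTRODUCTION}

With the JUNO data, two of the three lepton mixing angles are known at the percent level. For normal ordering, the latest global fit including atmospheric data~\cite{nufit} gives, at $1\sigma$,
\begin{align}
\sin^2\theta_{12}&=0.3038^{+0.0054}_{-0.0056}\,, &
\sin^2\theta_{13}&=0.02237^{+0.00052}_{-0.00060}\,,\nonumber\\
\sin^2\theta_{23}&=0.480^{+0.025}_{-0.015}\,, &
\delta&=\big(211^{+27}_{-39}\big)^\circ .\label{data}
\end{align}
A finite family group explains such angles by breaking to different subgroups in different sectors. In Refs.~\cite{cm,talk}, the double tetrahedral group $\dT$ was combined with $SU(5)$ to obtain tri-bimaximal (TBM) neutrino mixing~\cite{hps} and a realistic CKM matrix. That model takes the VEV directions of five flavon multiplets as input, and its prediction $\sin\theta_{13}\simeq0.05$ is now excluded. Later versions obtain a larger $\theta_{13}$ and derive the VEVs, but rely on supersymmetry to do so~\cite{mps}.

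The obstacle is the vacuum alignment problem. A general potential couples the flavons of different sectors, and these couplings move the VEVs away from the symmetric directions~\cite{af,hkv}. The standard remedies are extra dimensions and supersymmetric driving fields~\cite{af}. Without them, the best known method is to extend the group so that the dangerous couplings are absent at dimension four. It was introduced by Babu and Gabriel~\cite{bg}. Holthausen and Schmidt~\cite{hs} found, among groups of order up to 1000, suitable extensions of $A_4$, $S_4$ and $\dT$, but none of $T_7$ or $\Delta(27)$. Krishnan~\cite{krishnan} used auxiliary groups to obtain directions that no residual symmetry fixes, in a lepton model with $\sin^2\theta_{12}=0.318$. In all these constructions the misalignment returns at higher order. Recent studies of the problem are Refs.~\cite{beyond,vlst}.

In this paper we keep the cross couplings and make them harmless. The alignment is then exact, for any finite group and any number of sectors. We use this to derive the vacuum of Ref.~\cite{cm} without supersymmetry, and to build a renormalizable $SU(5)$ model that agrees with Eq.~(\ref{data}).

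\section{VACUUM ALIGNMENT FOR FINITE GROUPS}

Let $\Gamma$ be a finite family group, including any shaping factors, and let $K_1,\dots,K_r$ be the subgroups to be preserved in the $r$ sectors.

\subsection{Flavons on Coset Spaces}

For each sector we introduce one real scalar $\phi_x$ for every coset $x\in X_a=\Gamma/K_a$. The group $\Gamma$ permutes these scalars. In addition, each $\phi_x$ is odd under a $Z_2$ of its own, so that the full symmetry is
\begin{equation}
G=Z_2^{\,X}\rtimes\Gamma\,,\qquad X=X_1\sqcup\dots\sqcup X_r\,.
\end{equation}
Quarks and leptons are even under all the sign flips. Let $o_a\in X_a$ be the coset $K_a$ itself. We call a configuration \emph{aligned} if
\begin{equation}
\langle\phi_{o_a}\rangle=v_a\neq0\,,\qquad \langle\phi_x\rangle=0\quad\text{for all other }x\,,\label{aligned}
\end{equation}
and we call the vanishing components \emph{inactive}.

The fermions see the squares of these fields. Let $t$ be a $K_a$-invariant vector in some representation of $\Gamma$, and put $t_x=\gamma t$ for $x=\gamma K_a$. The composite $\sum_{x\in X_a}\phi_x^2\,t_x$ transforms in that representation, and its VEV is $v_a^2\,t$. Conversely, every $\Gamma$ multiplet built from sector $a$ alone and even under the sign flips has a $K_a$-invariant VEV. For $A_4$, four scalars on $A_4/Z_3$ give in this way a triplet along $(1,1,1)$, and six scalars on $A_4/Z_2$ give one along $(1,0,0)$.

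\medskip\noindent
\textbf{Result 1.} \emph{For any $\Gamma$ and $K_1,\dots,K_r$ the following hold.}
\begin{itemize}
\item[(a)] \emph{At an aligned configuration, every $G$-invariant potential is stationary in all inactive directions.}
\item[(b)] \emph{For a non-empty open set of renormalizable couplings, an aligned configuration is a non-degenerate global minimum. If $r\le2$, or if some $K_a$ is trivial, this minimum is unique up to $G$.}
\item[(c)] \emph{Higher dimensional operators and loop corrections shift the $v_a$ but leave the vacuum exactly aligned, to all orders in perturbation theory.}
\end{itemize}

Part (a) holds because the potential is even in each $\phi_x$ separately. This is the familiar protection of a vanishing VEV by an unbroken $Z_2$~\cite{inert}.

For (b), the most general renormalizable potential is
\begin{equation}
V=\sum_a\mu_a^2\sum_{x\in X_a}\phi_x^2+\sum_{x,y\in X}\lambda_{xy}\,\phi_x^2\phi_y^2\,,\qquad
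\lambda_{xy}=\lambda_{yx}=\lambda_{\gamma x,\gamma y}\,.
\end{equation}
The $v_a$ solve $\mu_a^2+2\sum_b\lambda_{o_ao_b}v_b^2=0$. An inactive component $x\in X_a$ then has the mass
\begin{equation}
m_x^2=4\sum_b\big(\lambda_{xo_b}-\lambda_{o_ao_b}\big)v_b^2\,.\label{mass}
\end{equation}
The cross couplings thus enter only the magnitudes and the masses, and they need not be small. Now consider the particular potential
\begin{equation}
V_0=\lambda\sum_a\Big(\sum_{x\in X_a}\phi_x^2-v_a^2\Big)^2+\sum_{x\neq y}\kappa_{xy}\,\phi_x^2\phi_y^2\,,\qquad\lambda>0\,.
\end{equation}
Here $\kappa_{xy}=0$ if $(x,y)=(\gamma o_a,\gamma o_b)$ for some $\gamma$ and some $a\neq b$, and $\kappa_{xy}=\kappa>0$ otherwise. We have $V_0\ge0$. At a zero of $V_0$, each multiplet has exactly one non-zero component $x_a$, and each pair $(x_a,x_b)$ lies in the $\Gamma$ orbit of $(o_a,o_b)$. The zeros are non-degenerate, since the radial masses are $8\lambda v_a^2$ and Eq.~(\ref{mass}) gives $m_x^2\ge4\kappa v_a^2$.

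The quartic part of $V_0$ is positive definite. After a small change of all the couplings, the global minima therefore stay close to the zeros of $V_0$. Near each zero, $V$ is even and strictly convex in the components that vanish there, so these components remain zero. The potential for the remaining components depends only on the orbits of the pairs $(x_a,x_b)$. It is the same near every zero, and hence the aligned minimum is a global one.

For $r\le2$ the zeros form a single orbit of $G$. If $K_1$ is trivial, we use $\Gamma$ to set $x_1=o_1$. The condition $(o_1,x_b)=(\gamma o_1,\gamma o_b)$ then forces $\gamma=1$ and $x_b=o_b$. This proves (b).

For (c), the corrected effective potential is again $G$-invariant, so (a) applies to it. The radial equations can be solved order by order because the radial mass matrix is invertible. This completes the proof.

Further scalars that are even under the sign flips, such as Higgs fields, can be included. One adds their potential to $V_0$ and repeats the convexity argument, which involves only the inactive components.

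\subsection{Comments on Ordinary Flavons}

The vacuum (\ref{aligned}) leaves the sign flips of the inactive components unbroken. Some such symmetry is unavoidable. The following statement is a form of Michel's principle~\cite{michel}; see also Ref.~\cite{vlst}.

\medskip\noindent
\textbf{Result 2.} \emph{Let $v$ be a non-degenerate minimum of a potential invariant under a finite group $G$, and let $G_v$ be the unbroken subgroup. Invariant perturbations can move the minimum in every direction fixed by $G_v$, and in no other direction.}

\medskip
The perturbed minimum is locally unique, so it is fixed by $G_v$. Conversely, let $w$ be fixed by $G_v$, and let $\mathcal M^2$ be the Hessian at $v$. Choose a polynomial $p$ whose gradient is $-\mathcal M^2w$ at $v$ and zero at the other points of the orbit of $v$. Since $\mathcal M^2$ commutes with $G_v$, the invariant $P(z)=|G_v|^{-1}\sum_{g\in G}p(gz)$ also has gradient $-\mathcal M^2w$ at $v$. Adding $\epsilon P$ moves the minimum to $v+\epsilon w+O(\epsilon^2)$, as claimed.

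An element of $G_v$ acts on the lepton doublets by a matrix that is diagonal in both the charged lepton and the neutrino mass bases. The PMNS matrix has no zero entry, so this matrix is an overall phase. Suppose that the element then also acts by a phase on some flavon multiplet. This is the case for every irreducible multiplet in Ref.~\cite{cm}, and for the charged lepton flavons in Refs.~\cite{bg,hs,krishnan}. The phase must be 1, since the VEV is invariant. Thus $G_v$ acts trivially on the multiplet, and its direction can be moved at will. Exact alignment requires an unbroken symmetry that acts non-trivially on the flavons while distinguishing no lepton families.

In our construction, the lightest particle that is odd under the unbroken sign flips is stable. It can be taken to be an inactive flavon, which is a gauge singlet. Such relics, like the domain walls of any broken discrete symmetry, can be removed by inflation.

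\subsection{The Vacuum of the $SU(5)\times\dT$ Model}

Ordinary flavons can still be aligned up to power corrections, by using coset multiplets as sources. Their directions need not preserve any subgroup of $\Gamma$.

\medskip\noindent
\textbf{Result 3.} \emph{Let the complex flavons $\chi_a$ lie in non-trivial irreducible representations $V_a$ of $\Gamma$, of dimension at most three. Assume that the center of $\Gamma$ acts by pairwise different characters on the doublets, the triplets and their conjugates. Let $u_a\in V_a$ be non-zero vectors whose components, like the matrices of $\Gamma$, lie in a cyclotomic field. Then $\Gamma$ has a finite extension, with additional scalars, whose general renormalizable potential has a stable tree-level vacuum with}
\begin{equation}
\langle\chi_a\rangle=c_a\big[u_a+O(v^2/M^2)\big]\,,\qquad c_a\neq0\,,\label{induced}
\end{equation}
\emph{for an open set of couplings. Here $v$ is the scale of the coset VEVs and $M\gg v$ is the mass of the other scalars.}

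\medskip
Choose a multiple $N$ of $4$ and of $|\Gamma|$ such that all these numbers lie in $\mathbb Q(e^{2\pi i/N})$. We first treat one flavon and drop its index.

A unitary $2\times2$ or $3\times3$ matrix that is not a multiple of the identity has a simple eigenvalue. Hence $V$ contains a line whose stabilizer $K\subset\Gamma$ acts on it by a character that occurs only once in $V$. For a singlet we take $K=\Gamma$. Let $I$ be the representation induced from this character. Its matrices are monomial, with $N$th roots of unity as entries, and it has the same central character as $V$. By Frobenius reciprocity there is, up to scale, exactly one $\Gamma$-covariant map $P:I\to V$. It is surjective and defined over our field. After rescaling $u$, we can thus write $u=Pq$, where each component $q_x$ is a sum of at most $m$ roots of unity of order dividing $N$, for some $m$.

Let $W=I\otimes\mathbb C^m$, and let $A$ be the group of all monomial matrices on $W$ whose non-zero entries are $N$th roots of unity. Choose $w\in W$ with entries $w_{xi}$ equal to zero or to such roots, so that $\sum_iw_{xi}=q_x$. We use two subgroups.
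\begin{itemize}
\item $B\subset A$ is the stabilizer of $w$. It contains phase rotations of the zero entries of $w$, and exchanges, with phases, of any two non-zero entries. It therefore fixes only the multiples of $w$.
\item $L\subset\Gamma\times A$ consists of the pairs $(\gamma,\gamma_Is)$. Here $\gamma_I$ is the action of $\gamma$ on $I$, and $s$ permutes the index $i$ separately for each $x$. An $L$-covariant map from $W$ to $V$ depends only on the sums over $i$, so it is a multiple of $P$ applied to these sums. It sends $w$ to a multiple of $u$.
\end{itemize}

Now take the group $\Gamma\times\prod_aA_a$. For each $a$, add a heavy scalar multiplet $W_a$, neutral under $\Gamma$, and two coset multiplets $\phi^{B_a}$ and $\phi^{L_a}$. Their stabilizers are $\Gamma\times B_a$ and $L_a$, each multiplied by the other factors $A_b$. Give $W_a$ and $\chi_a$ positive squared masses of order $M^2$, and solve their field equations as power series in the coset fields. Only even powers appear. The resulting potential for the coset fields is $G$-invariant. It differs from the original one by a shift of the quartic couplings and by terms of order $\phi^6/M^2$. Result 1 therefore gives an aligned minimum on an open set of couplings. It is stable in the full theory because the heavy masses are positive.

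At order $v^2$, a field is sourced only if the stabilizer of a coset multiplet fixes a vector in its representation. No $\chi_a$ is sourced, since every stabilizer projects onto $\Gamma$. The field $W_a$ is sourced only by $\phi^{B_a}$, because $I_a$ contains no invariant vector. Hence $\langle W_a\rangle\propto w_a$ at this order.

At order $v^4$, the field $\chi_b$ is sourced only by quartic couplings of the form $\chi_b^\dagger W_a(\phi^{L_a})^2$ or $\chi_b^\dagger W_a^*(\phi^{L_a})^2$. These require $V_b$ to occur in $I_a$ or in its conjugate. For a doublet or triplet, the assumption on the center leaves only the first coupling with $a=b$. This coupling is unique, and its source is along $u_b$. The next terms are of order $v^6$, which proves Eq.~(\ref{induced}).

\medskip
In Refs.~\cite{cm,talk}, $\Gamma=\dT\times Z_{12}\times Z_{12}'$. The multiplets $\phi,\phi',\psi,\psi',\xi$ have the charges
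\begin{equation}
(3,3),\quad(2,6),\quad(6,7),\quad(9,8),\quad(10,0)\pmod{12}.
\end{equation}
These and their negatives are ten different pairs, and the three singlet flavons are also charged. The assumed VEV directions have integer components in a basis in which the group matrices are cyclotomic. Result 3 thus supplies the whole flavon vacuum of that model from a general non-supersymmetric potential. The fermions are neutral under the new symmetries, so their couplings remain allowed. The result covers in the same way the directions $(1,n,n-2)$ of constrained sequential dominance~\cite{csd}. The groups $A_a$ are very large, however, and we offer Result 3 as a tree-level existence statement.

\section{A RENORMALIZABLE $SU(5)$ MODEL}

Exact VEVs do not by themselves give exact mixing, since a fermion operator can contain flavons from two sectors. We now give a model in which all flavon multiplets are coset multiplets, and in which such operators do not affect the sum rules at tree level.

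\subsection{Symmetry and Field Content}

The family group is $\Gamma=\Gamma_0\times\dots\times\Gamma_k$, supplemented by one ordinary $Z_2$. Here $\Gamma_0=A_4=\dT/Z_2$. Each $\Gamma_p$ is a finite subgroup of $SO(3)$, and each intersection $L_p=\Gamma_{p-1}\cap\Gamma_p$ is a tetrahedral group. We will need only $k=1$ and $k=2$.

We use the real basis of $A_4$, with singlets $1_j$, $j=0,1,2$, and $\omega=e^{2\pi i/3}$. There are three kinds of coset multiplets.
\begin{itemize}
\item $\phi_x$ is labeled by the four vectors $x=(\pm1,\pm1,\pm1)$ with $x_0x_1x_2=1$. It breaks $\Gamma_0$ to $Z_3$, and its base point is $o=(1,1,1)$.
\item A link $\ell_R$, one for each $p\geq1$, is labeled by the rotations $R\in\Gamma_{p-1}\Gamma_p$, which transform as $R\to\gamma R\gamma'^{-1}$. Its base point $R=1$ breaks $\Gamma_{p-1}\times\Gamma_p$ to the diagonal $L_p$. Links between family groups have been used before, for example in Ref.~\cite{multi}.
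\item $\eta_y$ is labeled by $y\in\Gamma_k/K$. Here $K=Z_2\times Z_2$ consists of the rotations by $\pi$ about three orthonormal axes $u_1,u_2,u_3$, together with the identity.
\end{itemize}

\begin{table}[t]
\caption{Fields other than the coset multiplets and the singlet messengers. The ten-plets $\Theta,\Psi,\Omega$ come with their conjugates. The $\Psi^j_x$ are permuted like $\phi_x$ and carry the same signs. The scalars $\Sigma$ and $\sigma$ are real.}\label{tab}
\centering\vspace{0.06in}
\begin{tabular}{|c|cccc|ccc|cccccc|}\hline
 & $T_{1,2}$ & $T_3$ & $F$ & $N^{(0)}$ & $\Theta$ & $\Psi_x^{0,1,2}$ & $\Omega^{0,2}$ & $H$ & $H'$ & $\Sigma$ & $\zeta$ & $\zeta'$ & $\sigma$\\\hline\hline
$SU(5)$ & 10 & 10 & $\overline5$ & 1 & 10 & 10 & 10 & 5 & 5 & 24 & 1 & 24 & 1\\\hline
$A_4$ & $1_1$ & $1_1$ & 3 & 3 & 3 & $1_{0,1,2}$ & $1_{0,2}$ & $1_1$ & $1_1$ & $1_0$ & $1_1$ & $1_1$ & $1_0$\\\hline
$Z_2$ & $-$ & $+$ & $+$ & $+$ & $+$ & $+$ & $+$ & $+$ & $-$ & $+$ & $-$ & $-$ & $-$\\\hline
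\end{tabular}
\end{table}

The remaining fields are listed in Table~\ref{tab}, apart from three sets of gauge singlet fermions, all even under the ordinary $Z_2$. There is a triplet $N^{(p)}$ of each $\Gamma_p$. For each link component there is a triplet $S_R$ of $\Gamma_{p-1}$ with the sign of $\ell_R$. Finally, there are fermions $S^i_y$ with the sign of $\eta_y$, induced from the character of $K$ on $u_i$.

By Result 1, the configuration in which every coset multiplet sits at its base point is an exactly aligned minimum for an open set of couplings. Finitely many other relative orientations are degenerate with it at tree level, and we take the theory to be in the stated vacuum. If desired, one more coset multiplet with trivial stabilizer removes this degeneracy. It has no Yukawa couplings and does not change the results below.

The other scalars form no family multiplets and have no alignment problem. The adjoint $\Sigma$ breaks $SU(5)$ as usual, and $\zeta$ and $\sigma$ acquire VEVs. The coupling $\zeta^*\,\mathrm{tr}(\Sigma\zeta')$ induces a VEV of $\zeta'$ along hypercharge. The coupling $\sigma H^\dagger H'$ makes the light Higgs doublet a mixture of $H$ and $H'$.

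For an $A_4$ triplet $Z$ we define
\begin{equation}
Z_{x,j}=\frac1{\sqrt3}\sum_{l=0}^2\omega^{-jl}x_lZ^{l}\,,\qquad Z_j=Z_{o,j}\,,
\end{equation}
where $Z^l$ are the components in the real basis. The $Z_{x,j}$ transform as $1_j$ times the permutation of $x$. The contraction of two triplets into $1_m$ is $(ZZ')_m=\sum_jZ_jZ'_{m-j}$, with indices modulo 3.

\subsection{The Neutrino Sector}

The most general renormalizable couplings of the singlet fermions are
\begin{align}
-\mathcal L_\nu={}&y_\nu(FN^{(0)})_2H+\tfrac12\sum_pM_p\,N^{(p)}\!\cdot N^{(p)}\nonumber\\
&+\sum_{p\ge1}\sum_R\Big[\ell_R\,S_R\cdot\big(a_pN^{(p-1)}+b_pRN^{(p)}\big)+\tfrac12m_p\,S_R\cdot S_R\Big]\nonumber\\
&+\sum_{i,y}\Big[g_i\,\eta_yS_y^i\;u_{i,y}\!\cdot N^{(k)}+\tfrac12m_i'(S^i_y)^2\Big]+\text{h.c.},\label{Lnu}
\end{align}
where $u_{i,y}=\gamma u_i$ for a fixed representative $\gamma$ of $y$. Each link coupling is unique by Schur's lemma, because the triplet is irreducible under $L_p$. Different $S^i$ do not mix, because their $K$ characters differ. The scalars $\zeta$ and $\sigma$ are excluded by the $Z_2$, and $\phi_x$ by its signs.

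In the vacuum, the fermions at inactive points decouple. The first two lines of Eq.~(\ref{Lnu}) then give heavy mass terms that are invariant under a common $O(3)$ rotation of all the triplets. The third line is diagonal in the basis $u_i$. The heavy mass matrix therefore splits into three chains, one along each $u_i$. Integrating them out gives the operator
\begin{equation}
\sum_i\kappa_i\,(u_i\cdot J)^2H^2\,,\qquad J\cdot N^{(0)}=F_0N_2^{(0)}+F_1N_1^{(0)}+F_2N_0^{(0)}\,.\label{weinberg}
\end{equation}
The three $\kappa_i$ can be adjusted independently through $g_i^2/m_i'$, so the neutrino masses are free.

The neutrino mixing does not depend on them. Its rows for $F_2$, $F_1$ and $F_0$ are $n\cdot u_i$, $\bar e\cdot u_i$ and $e\cdot u_i$, up to complex conjugation, with
\begin{equation}
n=(1,1,1)/\sqrt3\,,\qquad e=(1,\omega,\omega^2)/\sqrt3\,.\label{ne}
\end{equation}

\subsection{The Charged Fermion Sector}

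The ten-plets have the general mass terms
\begin{align}
-\mathcal L_{10}={}&\overline\Theta M_\Theta\Theta+\sum_{j,x}\Big[\overline\Psi{}^j_xM^\Psi_j\Psi^j_x+\phi_x\big(d_j\overline\Psi{}^j_x\Theta_{x,j}+d_j'\overline\Theta_{x,j}\Psi^j_x\big)\Big]+f\sum_x\phi_x\overline\Psi{}^1_xT_3\nonumber\\
&+\sum_{j=0,2}\Big[\overline\Omega{}^jM_j^\Omega\Omega^j+\sum_x\phi_x\big(f_j\overline\Psi{}^j_x\Omega^j+f_j'\overline\Omega{}^j\Psi^j_x\big)+\sum_{a=1,2}\overline\Omega{}^j\mu_{ja}T_a\Big]+\text{h.c.}\label{L10}
\end{align}
Each $M$ is a constant plus a term linear in $\Sigma$. The entries $\mu_{2a}$ are arbitrary linear combinations of $\zeta$ and $\zeta'$, and the $\mu_{0a}$ of their conjugates. Using vector-like matter in this way to separate the down quark and charged lepton masses is a known device~\cite{bbt}. The only down-type Yukawa coupling allowed is
\begin{equation}
y\,(F\Theta)_1H^*=y\,(F_0\Theta_1+F_1\Theta_0+F_2\Theta_2)H^*\,.\label{down}
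\end{equation}

In the vacuum, Eq.~(\ref{L10}) does not mix $\{T_3,\Psi_o^1,\Theta_1\}$ with the other ten-plets. One light ten-plet lies in this set and couples only to $F_0$. The other two are orthogonal to it and couple only to $F_1$ and $F_2$. The charged lepton mass matrix is thus exactly block diagonal, however large the messenger mixing is. We identify the lepton doublet in $F_0$ with that of the $\tau$. The vectors $n,e,\bar e$ are orthonormal and $u_i$ is real, so $2|e\cdot u_i|^2+(n\cdot u_i)^2=1$. We arrive at the following.

\medskip\noindent
\textbf{Result 4.} \emph{At tree level, in the stated vacuum and for all values of the Yukawa couplings and messenger masses,}
\begin{equation}
|U_{\tau i}|^2=p_i\equiv\tfrac12\big[1-(n\cdot u_i)^2\big]\,.\label{row}
\end{equation}
\emph{The model can reproduce the observed fermion masses, the CKM matrix, and any PMNS matrix obeying Eq.~(\ref{row}).}

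\medskip
Only the last sentence remains to be shown. For each component $c=Q,u^c,e^c$ of the ten-plet, we write the mass terms as $\overline X(\mathcal M X+\mu T)$, where $X$ lists the messengers. The light states have $X=-\mathcal M^{-1}\mu T$.

For the first two families, $\mathcal M$ is block diagonal in $j$. The canonically normalized Yukawa matrix is therefore
\begin{equation}
Y=D\mu\,(1+\mu^\dagger C\mu)^{-1/2}\,,
\end{equation}
where $D$ and $C>0$ are diagonal $2\times2$ matrices, and $D$ is invertible for non-zero couplings. With $\widetilde Y=D^{-1}Y$, this equation has the solution
\begin{equation}
\mu=\widetilde Y\,(1-\widetilde Y^\dagger C\widetilde Y)^{-1/2}\,.
\end{equation}
The solution exists whenever $\widetilde Y^\dagger C\widetilde Y<1$. This holds for the small Yukawa couplings of the first two families, with $y$ and the messenger mixings of order one. Since $\langle\zeta'\rangle$ is proportional to hypercharge, $\mu$ can be chosen independently for $Q$ and $e^c$. The down quark and charged lepton blocks are thus independent and arbitrary. In particular, the $e$--$\mu$ rotation is a general element of $U(2)$, which gives every PMNS matrix with the third row (\ref{row}). For the third family, $f$ sets the common size of $y_b$ and $y_\tau$, and the $\Sigma$ term in $M_1^\Psi$ sets their ratio.

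In the up sector, the couplings $T_aT_bH$, $T_3T_3H$ and $T_aT_3H'$ form a general complex symmetric matrix $y_u$. It suffices to consider vanishing up-type couplings of the messengers. Then $Y_u=A_Q^Ty_uA_u$, with invertible normalization matrices $A_Q$ and $A_u$. The choice $y_u=(A_u^T)^{-1}sA_u^{-1}$, with $s$ symmetric, gives $Y_u=Es$ with $E=A_Q^T(A_u^T)^{-1}$. Every positive matrix $Ud^2U^\dagger$ equals $ss^\dagger$ for $s=UdU^T$. Hence $Y_uY_u^\dagger$ is an arbitrary positive matrix, and the up quark masses and the CKM matrix can be matched.

\section{PREDICTIONS FOR THE OSCILLATION PARAMETERS}

In the standard parametrization, $|U_{\tau3}|=c_{13}c_{23}$ and $U_{\tau1}=s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}$. Equation~(\ref{row}) is then equivalent to two sum rules,
\begin{equation}
\sin^2\theta_{23}=1-\frac{p_3}{c_{13}^2}\,,\qquad
\cos\delta=\frac{s_{12}^2s_{23}^2+c_{12}^2c_{23}^2s_{13}^2-p_1}{2s_{12}c_{12}s_{23}c_{23}s_{13}}\,.\label{sum}
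\end{equation}
We evaluate them with $\theta_{12}$ and $\theta_{13}$ from Eq.~(\ref{data}), for two choices of the groups.

\subsection{Tri-bimaximal Neutrino Mixing}

Take $k=1$ and $\Gamma_1=S_4$, the group associated with TBM mixing~\cite{lam}, with
\begin{equation}
u_1=(0,1,1)/\sqrt2\,,\qquad u_2=(1,0,0)\,,\qquad u_3=(0,1,-1)/\sqrt2\,.
\end{equation}
There are $4+24+6=34$ real coset scalars. By Eqs.~(\ref{weinberg}) and (\ref{ne}), the neutrino mixing is exactly tri-bimaximal. We have $p_i=(\frac16,\frac13,\frac12)$, and
\begin{equation}
\sin^2\theta_{23}=0.489\,,\qquad\cos\delta=-0.15\pm0.04\,.
\end{equation}
The solution $\delta\simeq261^\circ$ lies above the $1\sigma$ range of Eq.~(\ref{data}), but well within the $3\sigma$ range of Ref.~\cite{nufit}. These sum rules are known~\cite{sumrules}, and their leading-order form is the solar sum rule of Refs.~\cite{cm,talk}. Here they follow from the most general renormalizable Lagrangian, with a derived vacuum and the measured $\theta_{13}$.

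\subsection{Two Icosahedral Groups}

The links also give patterns in which the groups $\Gamma_p$ do not fit into one finite subgroup of $SO(3)$. Take $k=2$, and let $\Gamma_1$ and $\Gamma_2$ be the two icosahedral groups that contain a given tetrahedral group $L_2$. We use a basis adapted to $L_2$ and write $g=(1+\sqrt5)/2$. Besides the coordinate axes, the two-fold axes of $\Gamma_1$ are the cyclic permutations of $(\pm g,\pm1,\pm g^{-1})/2$. Those of $\Gamma_2$ are the cyclic permutations of $(\pm1,\pm g,\pm g^{-1})/2$.

Let $\Gamma_0\subset\Gamma_1$ be the tetrahedral group with the two-fold axes
\begin{equation}
\tfrac12(g,-1,g^{-1})\,,\qquad\tfrac12(g^{-1},g,1)\,,\qquad\tfrac12(1,g^{-1},-g)\,.
\end{equation}
The vector $n$ of Eq.~(\ref{ne}) is their normalized sum, $n=(g,g^{-1},0)/\sqrt3$. For $K\subset\Gamma_2$ we take the orthonormal axes
\begin{equation}
u_1=\tfrac12(1,g,g^{-1})\,,\qquad u_2=\tfrac12(g,-g^{-1},-1)\,,\qquad u_3=\tfrac12(g^{-1},-1,g)\,.
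\end{equation}
There are $4+60+300+15=379$ real coset scalars. The overlaps are $(n\cdot u_i)^2=(g^4,5,g^{-4})/12$, and Eq.~(\ref{row}) becomes
\begin{equation}
|U_{\tau i}|^2=\Big(\frac{17-3\sqrt5}{48}\,,\ \frac7{24}\,,\ \frac{17+3\sqrt5}{48}\Big)\,.
\end{equation}
To our knowledge this pattern is new. In the expression for $\cos\delta$ in Eq.~(\ref{sum}), the numerator is $0.1503+0.0079-0.2144$ and the denominator is $0.0688$. We obtain
\begin{equation}
\sin^2\theta_{23}=0.495\,,\qquad\cos\delta=-0.82\pm0.04\,,
\end{equation}
so that $\delta\simeq215^\circ$ or $145^\circ$. With the first solution, all four mixing parameters lie within their $1\sigma$ ranges in Eq.~(\ref{data}), and only two of them have been fitted. We chose this version because it agrees with present data, so its real test lies in future measurements. Determining $\delta$ to about $15^\circ$ would separate it from the TBM version at the $3\sigma$ level.

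In both versions the sum rules hold for all couplings of a renormalizable theory. They therefore have no counterterms, and their radiative corrections are finite~\cite{gp}. We have not calculated these corrections, and the errors quoted above are experimental only.

\section{CONCLUSIONS}

We have shown that the vacuum alignment problem has an exact solution in four dimensions without supersymmetry, for every finite family group and every set of residual subgroups. The alignment is protected to all orders by unbroken symmetries under which quarks and leptons are neutral. The same fields can induce any cyclotomic direction for ordinary flavons, and thereby supply the vacuum assumed in the $SU(5)\times\dT$ model. We have also constructed a renormalizable $SU(5)$ model with a derived vacuum and a realistic CKM matrix. Its two lepton sum rules are exact at tree level, and one version agrees with the global fit at $1\sigma$.

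The cost is a large number of heavy fields. The fermion masses and the CKM matrix are fitted in this model, which therefore has more free parameters than the nine of Ref.~\cite{cm}. We have not studied gauge coupling unification or proton decay, and the light Higgs doublet needs the usual tuning.

\end{document}
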